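# Exact finite-size corrections to the IPR in the localized phase on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the inverse participation ratio (IPR) of localized states on a random regular graph of $N$ sites approaches its Bethe-lattice value. A finite regulator $\eta$ produces a correction $\eta^{2\beta-1}$, where $\beta$ is the tail exponent of the local density of states, and the finite-size correction was recently proposed to be $N^{-(2\beta-1)}$. We find that it is instead $c\,N^{-(2\beta-1)/(2-2\beta)}$ for $1/2<\beta<3/4$, with an explicit amplitude $c>0$, and $O(1/N)$ for $\beta>3/4$. We prove this, for every degree, in the hyperbolic $\sigma$-model from which the exponent $2\beta-1$ was derived. For the Anderson model we derive the same law and its amplitude under three stated assumptions, together with the full scaling function of $N$ and $\eta$. The correction comes from tunneling paths that end on the same site. This cuts off the Mott resonances at a splitting $N^{-1/(2-2\beta)}$, far below the mean level spacing.

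---

The Bethe lattice (BL) provides the mean-field theory of Anderson localization [1–3] and a simplified picture of localization in Fock space [4]. Its finite realizations without a boundary are random regular graphs (RRG). Comparing the two requires the law by which finite graphs approach the infinite tree.

We consider the IPR and the higher moments $I_q=\langle\sum_i|\psi(i)|^{2q}\rangle$ in the localized phase, whose BL values $I_q^\infty$ are accurately known [5]. Rizzo, Tarzia and Vecchiarelli [6,7] showed that an imaginary regulator shifts $I_2$ by $c_\eta\eta^{\kappa_\eta}$, with $\kappa_\eta=2\beta-1$. They derived this in a solvable "toy" non-linear $\sigma$-model [8,9] and extended it to the Anderson model. Relying on exact diagonalization and on an approximate one-loop scheme, they further proposed that a finite size acts as a regulator $\eta\sim1/N$, so that $I_2(N)-I_2^\infty\propto N^{-(2\beta-1)}$ throughout the phase. They left the origin of this cutoff open. Loop corrections in the delocalized phase were studied in Ref. [10].

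Here we solve the finite-size problem directly and obtain a different exponent,

$$\kappa_N=\frac{2\beta-1}{2-2\beta}=\frac{\kappa_\eta}{1-\kappa_\eta}. \tag{1}$$

It holds up to $\beta=3/4$, where it reaches one and the anomalous term ceases to dominate. We also obtain the amplitude for all $q\ge2$. For the toy model these results are a theorem, whose proof is completed in the End Matter. For the Anderson model they are a derivation at the level of the cavity method.

The mechanism is simple. On the BL, the number of tunneling paths that couple a given state to others with amplitude above $\omega$ grows as $\omega^{-\mu}$, with $\mu=2-2\beta$ [6,11]. An RRG contains almost all of these paths, including those longer than its diameter, but has only $N$ possible endpoints for them. About $\omega^{-2\mu}/N$ pairs of paths therefore share an endpoint, and sharing becomes the rule at $\omega_N=N^{-1/\mu}\ll1/N$. A coupling $V$ produces a resonance with probability $\propto|V|$, and $|V_1+V_2|\le|V_1|+|V_2|$. The lost resonances thus have weight

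$$\frac1N\int_{\omega_N}^1 d\omega\;\omega^{-2\mu}\ \asymp\ \delta_N\equiv\begin{cases}N^{-\kappa_N}, & \beta<3/4,\\ N^{-1}\ln N, & \beta=3/4,\\ N^{-1}, & \beta>3/4.\end{cases} \tag{2}$$

The scale $\omega_N$ is the typical amplitude of a localized state on a remote site, whose power-law decay underlies the strong multifractality found in Ref. [12]. The competition between paths is analogous to first-passage percolation on random graphs [13].

We first turn this estimate into an exact statement for the toy model, on an RRG of degree $k+1\ge3$. We use its horospherical representation [14,15], a real field $t_i$ with $\phi_i=e^{t_i}$. If the field is pinned to values $\phi_u=y_u$ on a subgraph $U$, the other sites have the weight

$$d\mathbb M_U=\sqrt{D_U}\;e^{-J\sum_{\langle ij\rangle\notin U}[\cosh(t_i-t_j)-1]}\prod_{i\notin U}\frac{e^{-t_i}dt_i}{\sqrt{2\pi}} . \tag{3}$$

Here $D_U$ is the sum, over spanning forests with exactly one vertex of $U$ in each tree, of the product of the conductances $c_{ij}=J\phi_i\phi_j$. The weight is invariant under a global shift of $t$.

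At zero symmetry-breaking field the model is described by the probability measure $\mathbb M_o$, pinned to $\phi_o=1$ at a uniformly random root $o$. The eigenstate intensity is $|\psi(i)|^2=\phi_i/m$, with $m=\sum_i\phi_i$. Moving the root to $x$ multiplies the weight by $\phi_x$, so that

$$I_q(N)=\Big\langle\sum_i(\phi_i/m)^q\Big\rangle=\langle m^{1-q}\rangle . \tag{4}$$

For $q=2$ on the BL, this is the zero-field limit of the IPR proxy of Ref. [6].

On the BL the ratios $A=\phi_{\rm child}/\phi_{\rm parent}$ are independent. The variable $t=\ln A$ has density $e^{-t/2}L(t)$, with $L(t)=\sqrt{J/2\pi}\,e^{-J(\cosh t-1)}$. We write $\mathbb E$ for averages over these ratios, and set

$$\lambda(s)=k\,\mathbb E A^s=k\,K_{s-1/2}(J)/K_{1/2}(J).$$

The localized phase is $\lambda(1/2)<1$ [9]. There $\lambda=1$ has two roots, $\beta\in(1/2,1)$ and $\alpha=1-\beta=\mu/2$, and $m$ is almost surely finite because $\mathbb E\sqrt m<\infty$. Define

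$$Z=\lim_{n\to\infty}\sum_{|u|=n}\phi_u^{\alpha},\qquad a=\frac{k}{k+1}\,\frac{2^\alpha\sqrt\pi\,\Gamma(\beta)}{\alpha\,\lambda'(\beta)\,\Gamma(\beta-\frac12)},\qquad w=\frac{(\sqrt a\,Z)^{1/\mu}}{\sqrt m}, \tag{5}$$

where $|u|$ is the distance from the root. The sum is a positive martingale. For $\beta<3/4$ it converges in $L^{1/\mu}$, since $1<1/\mu<2$ and $\lambda(\alpha/\mu)=\lambda(1/2)<1$ [16]. Hence $0<\mathbb Ew<\infty$.

**Theorem.** *Let $k\ge2$, $\lambda(1/2)<1$ and $q\ge2$. Then $I_q(N)-I_q^\infty=O(\delta_N)$. If $\beta<3/4$, then*

$$\lim_{N\to\infty}N^{\kappa_N}\,[I_q(N)-I_q^\infty]=\sqrt{\frac2\pi}\;|\Gamma(-\kappa_N)|\;\frac{\Gamma(q-\frac12)}{\Gamma(q-1)}\;\mathbb E[w]\;\mathbb E[w\,m^{1-q}]>0, \tag{6}$$

*and for every $y>0$*

$$\lim_{N\to\infty}N^{\kappa_N}\big[\langle e^{-ym}\rangle-\mathbb Ee^{-ym}\big]=C_0\sqrt y\;\mathbb E[Z^{1/\mu}e^{-ym}], \tag{7}$$

*with $C_0=\sqrt{2/\pi}\,|\Gamma(-\kappa_N)|\,a^{1/\mu}\,\mathbb E[Z^{1/\mu}m^{-1/2}]$.*

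In particular, the coefficient of $N^{-(2\beta-1)}$ vanishes in the entire localized phase of the toy model. The two corrections also differ in shape. Equation (7) behaves as $y^{1/2}$ at small $y$, whereas the zero mode excited by a regulator behaves as $y^{1-\beta}$ [6].

The proof rests on an identity valid on any graph. Let $\gamma$ be a self-avoiding path that leaves a pinned subgraph $S$, never returns to it, and ends at $x$. A forest drawn with the weights in $D_S$ contains $\gamma$ with probability

$$p_\gamma=\frac{D_{S\cup\gamma}}{D_S}\prod_{\langle ij\rangle\in\gamma}c_{ij},\qquad\sum_{\gamma\to x}p_\gamma=1 .$$

Substituting in Eq. (3) gives, for any $F\ge0$,

$$\mathbb M_S\big[\sqrt{p_\gamma}\,F\big]=\mathbb E\;\mathbb M_{S\cup\gamma}[F], \tag{8}$$

where the field along $\gamma$ is generated by independent ratios $A$, exactly as on the BL.

Now unfold the RRG from $o$ into its universal cover, the BL. For a finite subtree $S\ni o$ with values $y$, let $M_S=\sum_{i\notin S}\phi_i$. Let $\Phi_N(S,y)$ be the graph average of $\mathbb M_S[e^{-M_S}]$, where $\mathbb M_S$ is set to zero if two vertices of $S$ coincide on the graph. We obtain two exact equations:

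$$\Phi_N=\mathsf G_e\Phi_N+\Omega_e,\qquad\qquad \Phi_N=1-\mathsf R\Phi_N+\mathcal I-\Omega . \tag{9}$$

The first is Eq. (8) for a single edge $e$ leaving $S$. For the second, write $e^{-M_S}=1-\int_0^1dz\sum_{x\notin S}\phi_xe^{-zM_S}$, insert $1=\sum_\gamma\sqrt{p_\gamma}-(\sum_\gamma\sqrt{p_\gamma}-1)$, and use Eq. (8) and shift invariance. The operators are

$$\mathsf G_e\Phi=\mathbb E\big[e^{-\phi_x}\Phi(S\cup e,\phi)\big],\qquad \mathsf R\Phi=\int_0^1\!dz\sum_\gamma\mathbb E\big[\phi_x\,e^{-z\sum_{i\in\gamma\setminus S}\phi_i}\,\Phi(S\cup\gamma,z\phi)\big], \tag{10}$$

with $x$ the outer end of $e$ or $\gamma$. Neither depends on $N$.

The terms $\Omega=1-\langle\mathbb M_S[1]\rangle$ and $\Omega_e=\langle\mathbb M_S[(1-\sqrt{p_e})e^{-M_S}]\rangle$ come from loops through $S$; we set $p_e=0$ if $e$ returns to $S$. The term $\mathcal I$ collects the excess $\sum_\gamma\sqrt{p_\gamma}-1\ge0$. Let $b_\gamma=p_\gamma D_S/(\phi_xD_{S\cup x})$ be the amplitude that $\gamma$ carries to $x$. Pinning $x$ as well, we find

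$$\mathcal I=N\int_0^1\!dz\int_0^\infty\!\frac{d\phi_x}{\sqrt{2\pi\phi_x}}\,\big\langle\mathbb M_{S\cup x}[\Delta\,e^{-zM_S}]\big\rangle,\qquad \Delta=\sum_\gamma\sqrt{b_\gamma}-\Big(\sum_\gamma b_\gamma\Big)^{1/2}, \tag{11}$$

where $x$ is a uniformly random site, and $\Delta=0$ if $x\in S$. Thus $\mathcal I$ is nonzero only when several paths reach the same site.

The BL function $\Phi_\infty=\mathbb Ee^{-M_S}$ satisfies Eqs. (9) without $\Omega$, $\Omega_e$ and $\mathcal I$. In the End Matter we construct an $N$-independent weight $\mathcal V(S,y)\ge1$ and prove three facts.

* **(I)** The sources $\Omega$, $\Omega_e$ and $\mathcal I$ are at most $C\delta_N\mathcal V$. For $\beta<3/4$, the first two are $o(\delta_N)\mathcal V$.
* **(II)** For each $(S,y)$ one of Eqs. (9) can be chosen so that the resulting operator $\mathsf T$, equal to $\mathsf G_e$ or to $-\mathsf R$, satisfies $|\mathsf T|\mathcal V\le\varrho\mathcal V$ with a fixed $\varrho<1$.
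* **(III)** For $\beta<3/4$, with $Z$ computed from the BL field grown from $(S,y)$,

$$N^{\kappa_N}\mathcal I\ \longrightarrow\ \mathcal I_\infty=C_0\int_0^1\frac{dz}{2\sqrt z}\;\mathbb E[Z^{1/\mu}e^{-zM_S}]. \tag{12}$$

These imply the theorem. Since $|\Phi_N-\Phi_\infty|\le1$, fact (II) shows that this difference equals $\sum_j\mathsf T^j$ applied to the sources. By (I) it is at most $C\delta_N\mathcal V$.

For $\beta<3/4$, dominated convergence shows that $N^{\kappa_N}(\Phi_N-\Phi_\infty)$ tends to the unique solution $\Psi=O(\mathcal V)$ of the limiting equations, $\Psi=\mathsf G_e\Psi$ or $\Psi+\mathsf R\Psi=\mathcal I_\infty$ according to the choice in (II). That solution is

$$\Psi=C_0\,\mathbb E[Z^{1/\mu}e^{-M_S}]. \tag{13}$$

Indeed, it grows only polynomially in $|S|$ and $\max y$, so it is $O(\mathcal V)$. It is invariant under $\mathsf G_e$ by the branching property. Finally $Z^{1/\mu}$ is homogeneous of degree $1/2$ in $\phi$, so

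$$\mathsf R\Psi=C_0\int_0^1dz\,\sqrt z\;\mathbb E[Z^{1/\mu}M_Se^{-zM_S}],$$

and integration by parts gives $\Psi+\mathsf R\Psi=\mathcal I_\infty$.

For $S=\{o\}$ we have $e^{-y}\Phi_N=\langle e^{-ym}\rangle$, which proves Eq. (7). Integrating against $y^{q-2}dy/\Gamma(q-1)$ gives the statements on $I_q$, because $y^{q-2}e^{-y}\mathcal V(o,y)$ is integrable.

The Anderson model has the same algebraic structure. Take unit hopping, independent on-site energies $\epsilon_i$ with density $P$, and energy $E=0$, where the density of states is $\rho$. The ratio of resolvent elements $\phi_i=G_{io}/G_{oo}$ does not depend on $\epsilon_o$. It is an eigenvector when $\epsilon_o=\sum_{j\sim o}\phi_j$, and then $\partial E/\partial\epsilon_o=1/m$, now with $m=\sum_i\phi_i^2$.

Integrate over $\epsilon_o$ and trade the other energies for the $\phi_i$. The matrix-tree theorem gives the Jacobian, and $\rho I_q=\langle\mathbb M_o[m^{1-q}]\rangle$ with

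$$d\mathbb M_U=|D_U|\;\prod_iP\Big(\sum_{j\sim i}\phi_j/\phi_i\Big)\prod_{i\notin U}\frac{d\phi_i}{|\phi_i|^3},\qquad c_{ij}=\phi_i\phi_j . \tag{14}$$

Equations (8)–(11) remain exact with the following replacements:

* $\sqrt{p_\gamma}$ becomes $|p_\gamma|$, the ratios $A$ have measure $dA/A^2$, and $1-\Omega$ stands for the total mass $\langle\mathbb M_S[1]\rangle$.
* The intensities $\phi_i$ become $\phi_i^2$, and the rescaling $z\phi$ becomes $\sqrt z\,\phi$.
* In Eq. (11) the measure becomes $d\phi_x$ on the real line, and $\Delta=\sum|b_\gamma|-|\sum b_\gamma|$.

We have not proved the analogues of (I)–(III) for this model. We assume that:

* (i) $\Omega$ and $\Omega_e$ deviate from their BL values by $o(N^{-\kappa_N})$;
* (ii) the linear system (9) is stable in the localized phase;
* (iii) the amplitudes of long paths between two remote neighborhoods form a Poisson process, with the BL intensity and random signs.

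The second root $1-\beta$ of the condition of Ref. [2] fixes this intensity. The mean number of paths with $|b_\gamma|>b$ is $\propto ZZ'b^{-\mu}/N$, where $Z=\lim\sum_{|u|=n}|\phi_u|^\mu$ and primes refer to the neighborhood of $x$. Hence

$$\Big\langle\sum_\gamma(1-\cos rb_\gamma)\Big\rangle=\xi\equiv\frac{aZZ'r^\mu}N,\qquad\Big\langle\cos\Big(r\sum_\gamma b_\gamma\Big)\Big\rangle=e^{-\xi},$$

with a constant $a$ fixed below. Using $|b|=\frac2\pi\int_0^\infty r^{-2}(1-\cos rb)\,dr$, we get

$$\langle\Delta\rangle=\frac2\pi\int_0^\infty\frac{dr}{r^2}\,(\xi-1+e^{-\xi})=\frac2\pi\,|\Gamma(-\kappa_N)|\,\Big(\frac{aZZ'}N\Big)^{1/\mu}. \tag{15}$$

The integral converges precisely for $1/2<\beta<3/4$. The integral over $\phi_x$ gives $\sqrt{\pi/(zm')}$, and the factor $P$ at $x$ gives $\rho$. The source therefore has the form (12), the solution is again (13), and

$$I_q(N)-I_q^\infty\simeq\frac{4\rho}{\sqrt\pi}\,|\Gamma(-\kappa_N)|\,\frac{\Gamma(q-\frac12)}{\Gamma(q-1)}\;\mathbb E[w]\,\mathbb E[w\,m^{1-q}]\;N^{-\kappa_N}. \tag{16}$$

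Here $\mathbb E$ averages over BL eigenstates at $E=0$, and $w^\mu=\sqrt a\,\lim\sum_{|u|=n}|\psi(u)|^\mu$ as in Eq. (5).

A two-level calculation checks this amplitude without using the linear system. By (iii), two remote states $A$ and $B$ have a coupling $V$ with $\langle\cos rV\rangle=e^{-\xi}$ and $\xi=(rw_Aw_B)^\mu/N$. At detuning $\delta=2V\cot2\theta$, hybridization removes a fraction $1-\cos^{2q}\theta-\sin^{2q}\theta$ of their moments. The integral of this fraction over $\delta$ is $2\sqrt\pi\,|V|\,\Gamma(q-\frac12)/\Gamma(q-1)$, the ratio familiar from strong multifractality [17]. Multiplying by $\rho NI_q(A)$ and replacing $|V|$ by its deficit $\frac2\pi|\Gamma(-\kappa_N)|w_Aw_BN^{-1/\mu}$ reproduces Eq. (16) for every $q$.

The same calculation gives the dependence on $\eta$. By the spectral identity of Ref. [6], a pair with splitting $\omega=\sqrt{\delta^2+4V^2}$ adds its overlap $[I_2(A)+I_2(B)]V^2/\omega^2$ to $I_2$, with weight $4\eta^2/(\omega^2+4\eta^2)$. Integrating over $\delta$ gives $\pi\rho N\langle I_2(A)\,(|V|-V^2/\sqrt{V^2+\eta^2})\rangle$. We use

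$$\frac{V^2}{\sqrt{V^2+\eta^2}}=\frac2\pi\int_0^\infty dr\,\eta^2K_0''(\eta r)\,(1-\cos rV)$$

and add Eq. (16). For $\beta<3/4$ the result is

$$I_2(N,\eta)-I_2^\infty\simeq2\rho N\int_0^\infty\!dr\;\mathbb E\Big[I_2(A)\Big(\frac{\xi}{r^2}-\eta^2K_0''(\eta r)\,(1-e^{-\xi})\Big)\Big]. \tag{17}$$

This is $N^{-\kappa_N}$ times a function of $\eta N^{1/\mu}$, which replaces the scaling variable $N\eta$ of Ref. [6]. For $N\to\infty$ it reduces to the known law $c_\eta\eta^{2\beta-1}$, with

$$c_\eta=2^{\mu-2}\mu(1-\mu)\,\Gamma(\tfrac12-\beta)^2\,\rho\;\mathbb E[w^\mu]\;\mathbb E[w^\mu/m]. \tag{18}$$

The right-hand side is proportional to $a$, so $c_\eta$ fixes that constant. Equations (16) and (17) then contain only BL quantities.

The diagonalization data of Refs. [6,7] give a finite-size exponent above $\kappa_\eta$ at every disorder. The excess has the sign we predict, but it is small and is reported to decrease slowly with $N$. We have made no numerical study and do not claim to account for these data. Two effects can mask the asymptotic law. Near the transition, $\kappa_N-\kappa_\eta=\kappa_\eta^2/(1-\kappa_\eta)$ is of second order. Near $\beta=3/4$, regular $1/N$ terms compete with the anomalous one.

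In summary, finite size and a finite regulator cut off the Mott resonances in different ways, and give corrections with different exponents and shapes. This is proved for the toy model and derived under assumptions (i)–(iii) for the Anderson model. Extrapolations inside the localized phase should use $N^{-\kappa_N}$ for $\beta<3/4$ and $1/N$ beyond. Correspondingly, the running fractal dimension of Ref. [18] should decay with exponent $\kappa_N$ rather than $2\beta-1$. The near-critical scaling in $(2\beta-1)\ln N$ proposed in Ref. [7] is not contradicted, since the two power laws separate only when $(2\beta-1)^2\ln N\gtrsim1$. The critical point, the amplitudes for $\beta\ge3/4$, and a proof of (i)–(iii) remain open.

## End Matter

We prove (I)–(III) for the toy model. Set $\sigma=\beta-\frac12$, so that $\kappa_N=\sigma/\alpha$ and $\lambda(s)<1$ exactly when $|s-\frac12|<\sigma$. Constants $C$ do not depend on $N$.

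*Graphs and paths.* We generate the RRG by pairing half-edges uniformly. To plant a subgraph $U$ is to condition on its edges. A $U$-path is a self-avoiding path whose two distinct ends lie in $U$ and which shares nothing else with $U$. Components that do not meet $U$ are discarded.

Our planted subgraphs have a bounded number of independent cycles, so at least $N/2$ half-edges remain free while a path is revealed. The mean number of $U$-paths of length $\ell$ joining two given free half-edges is therefore at most $Ck^\ell/N$. It equals $(1+o(1))k^{\ell-1}/[(k+1)N]$ if $\ell$ and $|U|$ are $O(\ln^2N)$. A tree $S$ fails to embed with probability at most $C|S|^2/N$.

Conditioning the graph to be simple increases probabilities by at most a constant factor. It changes them by a factor $1+o(1)$ for simple subgraphs of size $O(\ln^2N)$ [19]. The proof thus covers simple graphs too.

*The random potential.* For $i\notin U$, change variables to $\epsilon_i=J\sum_{j\sim i}\phi_j/\phi_i$. Let $h_U$ be the matrix outside $U$ with potential $\epsilon$ and hopping $-J$. The matrix-tree theorem gives $\det h_U=D_U/\prod_{i\notin U}\phi_i^2$, and $d\epsilon=\det h_U\,dt$.

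Eliminating the sites outside $U$ from the electrical network $c_{ij}$ adds conductances $\mathcal J_{uv}\phi_u\phi_v$ to the edges of $U$. By Cramer's rule, the Schur complement $\mathcal J_{uv}$ is the sum over $U$-paths from $u$ to $v$ of

$$\tau_\gamma=J^{\ell}\,\frac{\det h_{U\cup\gamma}}{\det h_U}=\frac{D_{U\cup\gamma}\prod_{\gamma}c_{ij}}{\phi_u\phi_v\,D_U}. \tag{19}$$

These depend on $\epsilon$ alone. In Eq. (11), $b_\gamma=y_u\tau_\gamma$ with $U=S\cup x$. At fixed $\epsilon$, the action in Eq. (3) depends on $y$ only through $\frac12\sum_{u\ne v}\mathcal J_{uv}y_v/y_u$. Therefore

$$d\mathbb M_U=\exp\Big(-\sum_{\{u,v\}\subset U}\mathcal J_{uv}[\cosh(t_u-t_v)-1]\Big)\,d\nu(\epsilon), \tag{20}$$

where $\nu$ is the measure for $y\equiv1$. From now on $\langle\cdot\rangle$ includes the average over $\nu$.

We use two known properties of this potential [20]. First, the measures $\nu$ for different $U$ are marginals of one probability law. Second, for $i\notin U$ and given $\epsilon$ outside $U\cup i$, the entry $(h_U^{-1})_{ii}$ is distributed as the time at which a Brownian motion first reaches 1. Its drift is the total coupling $\sum_{u\in U}\mathcal J_{ui}$, computed for $U\cup i$.

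If $i$ is adjacent to $U$, the drift is at least $J$. Then $J(h_U^{-1})_{ii}=J\det h_{U\cup i}/\det h_U$ is conditionally stochastically dominated by $A$, which corresponds to drift $J$. Telescoping Eq. (19) shows that $\tau_\gamma$ is dominated by $JA_1\cdots A_{\ell-1}$. A related fractional-moment bound appears in Ref. [21].

Let $\Pi=\sum_{\ell\ge1}k^\ell L^{*\ell}$. It is even, and $e^{\sigma t}\Pi(t)$ is the renewal density of a walk with step density $ke^{\sigma t}L(t)$ and mean step $\lambda'(\beta)>0$. The renewal theorem [22] gives

$$\Pi(t)\le Ce^{-\sigma|t|},\qquad\Pi(t)\sim e^{-\sigma t}/\lambda'(\beta)\quad(t\to\infty). \tag{21}$$

Combining the path count, the domination and $e^{-t/2}\Pi(t)\le Ce^{-\alpha t}$, we obtain for all $X>0$ and $u\ne v$

$$\langle\min(1,X\mathcal J_{uv})\rangle\le\frac CN\Big[\min(1,X)+\int dt\,e^{-\alpha t}\min(1,Xe^t)\Big]\le\frac{CX^\alpha}N . \tag{22}$$

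Finally, for a $U$-path with field $t_0,\dots,t_\ell$, Eqs. (3) and (19) give the two-ended form of Eq. (8):

$$\mathbb M_U[\sqrt{\tau_\gamma}\,F]=\sqrt{2\pi}\int\prod_{i=1}^{\ell-1}dt_i\prod_{i=1}^{\ell}L(t_i-t_{i-1})\;\mathbb M_{U\cup\gamma}[F]. \tag{23}$$

We write $c_i=Je^{t_{i-1}+t_i}$ for the conductances along the path.

*Bounds on the sources.* Fix $s=\min(\alpha,3\sigma/2)$. Equations (20) and (22) give $\Omega\le(C/N)\sum_{u,v\in S}(y_u/y_v)^\alpha$. This also covers the failure to embed, since the sum is at least $|S|^2$. Equation (8) gives $0\le\Omega_e\le\mathbb E\,\Omega(S\cup e)$. As $\Omega\le1$, we may raise the bound to the power $s/\alpha$:

$$0\le\Omega,\ \Omega_e\le CN^{-s/\alpha}\sum_{u,v\in S}(y_u/y_v)^s . \tag{24}$$

Here $N^{-s/\alpha}=O(\delta_N)$, and it is $o(\delta_N)$ if $\beta<3/4$.

Next let $U$ consist of two disjoint planted trees $U_1$ and $U_2$. Among the $U$-paths joining them, let $\gamma_*$ have the largest $\tau_\gamma$. We claim that

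$$N\Big\langle\sum_{\gamma\ne\gamma_*}\tau_\gamma^{1/2+\chi}\Big\rangle\le C|U|^4\,\delta_N\,N^{-\chi/\alpha} \tag{25}$$

for $\chi=0$, and also for $0<\chi<\min(\sigma,\alpha-\sigma)$ when $\beta<3/4$.

Take $y\equiv1$ and contract $U_1$ and $U_2$ to two points. By Eq. (19), $p_\gamma=\tau_\gamma/\sum_{\gamma'}\tau_{\gamma'}$ is the probability that the weighted spanning tree contains $\gamma$. For $\gamma\ne\gamma_*$ we have $1\le2(1-p_\gamma)$.

Eliminate the sites outside $U\cup\gamma$. Then $1-p_\gamma$ is the probability that the spanning tree of the reduced network uses a $\mathcal J$ edge. An edge is used with probability equal to its conductance times the effective resistance across it [23], and that resistance is at most the one along $\gamma$. Hence

$$1-p_\gamma\le J^{-1}\sum_{0\le u<i\le v\le\ell}\mathcal J_{uv}\,e^{r},\qquad r=(t_u-t_{i-1})+(t_v-t_i),$$

where the indices $0$ and $\ell$ include sums over $U_1$ and $U_2$. Moreover $D_U\ge D_{U\cup\gamma}\prod_{j\ne i}c_j$, so $\tau_\gamma\le c_i=Je^{t_u+t_v-r}$.

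Apply Eq. (23), then $\mathbb M_{U\cup\gamma}\le\nu$, the path count and Eq. (22). Cut the walk at $u$, $i-1$, $i$ and $v$, and sum over the lengths of the four segments. With $\Pi_0$ the sum of $\Pi$ and a unit mass at zero, the left side of Eq. (25) is at most

$$C|U|^4\int\Pi_0(dr_1)\,\Pi_0(dr_2)\;g(r_1-r_2)\,f(r_1+r_2),\qquad f(r)=e^{-\chi r}\min(1,e^{\alpha r}/N).$$

Here $g(x)=\int\Pi_0(dt)\Pi_0(dt')\,e^{\chi(t+t')}L(t'-t+x)$ is bounded and integrable because $\chi<\sigma$. By Eq. (21), the double integral is at most $C[N^{-1}+\int e^{-\sigma|r|}f(r)\,dr]$. Evaluating this integral proves Eq. (25).

Since $M_S\ge\phi_x$, Eq. (11) gives $\mathcal I\le\sqrt2N\langle\Delta\rangle$. Also $\Delta\le\sum_{\gamma\ne\gamma_*}\sqrt{b_\gamma}$. Therefore

$$0\le\mathcal I\le C|S|^4\sqrt{\max y}\;\delta_N . \tag{26}$$

*Stability.* Let $\theta=(1-s)/2$. Since $s<2\sigma$, we have $\lambda_0\equiv\lambda(\theta)=\lambda(\theta+s)<1$. For an edge $e$ leaving $S$, let $y_e$ be the value at its inner end, and put $Y=\sum_ey_e^\theta$. Define

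$$\mathcal V=\Big(\Lambda+\sum_{u\in S}y_u^{-s}\Big)\exp\Big(\zeta|S|+\frac12\sum_{u\in S}y_u+c_0Y\Big). \tag{27}$$

For any $\Lambda\ge1$ and $\zeta,c_0>0$, Eqs. (24) and (26) imply (I).

Choose $c_0$ so small that $H_0=\sup_{x\ge0}e^{-x/2+kc_0x^\theta}$ satisfies $H_0\lambda_0<1$. Fix $\zeta_0>0$ with $e^{\zeta_0}H_0\lambda_0<1$, and take $\zeta\le\zeta_0$. We use $\mathsf G_e$ on the largest $y_e$ if it exceeds a threshold $y_0$, and $\mathsf R$ otherwise.

In the first case the new value is $x=y_eA$. Together with the damping $e^{-x}$, the exponential in Eq. (27) is multiplied by $e^{\zeta-c_0y_e^\theta}\,e^{-x/2+kc_0x^\theta}$. The last factor is at most $1+H_0kc_0x^\theta$. So the mean multiplier is at most $\exp[\zeta-c_0(1-H_0\lambda_0)y_0^\theta]$, which is below $e^{-\zeta}$ for small $\zeta$. Including the new term $x^{-s}$,

$$\mathsf G_e\mathcal V\le(e^{-\zeta}+Cy_0^{-s}/\Lambda)\,\mathcal V .$$

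In the second case let $x_1,\dots,x_\ell$ be the new values $z\phi$ along $\gamma$. The weight in Eq. (10), multiplied by the new factors in the exponential of Eq. (27), is at most $C(e^\zeta H_0)^\ell x_\ell^{\theta+s}\,dz/z$. Summing over paths of length $\ell$,

$$\sum_\gamma\mathbb E\,x_\ell^{\theta+s}\le\lambda_0^\ell z^{\theta+s}y_0^sY,\qquad\sum_\gamma\mathbb E\,x_\ell^{\theta+s}x_i^{-s}\le\lambda_0^\ell z^\theta Y .$$

The old terms $y_u^{-s}$ gain a factor $z^{-s}$, and $Y$ becomes $z^\theta Y$. The sum over $\ell$ converges, so

$$\mathsf R\mathcal V\le C\Big(y_0^s+\frac1\Lambda\Big)\mathcal V\,e^{-c_0Y}\int_0^1dz\,z^{\theta-1}Ye^{c_0z^\theta Y}\le\frac{C}{c_0\theta}\Big(y_0^s+\frac1\Lambda\Big)\mathcal V .$$

Choosing $y_0$ small, then $\zeta$ small, then $\Lambda$ large proves (II).

*The coupling between remote neighborhoods.* Let $U$ be a fixed planted forest. Take two disjoint sets of its vertices, each vertex having $k$ free half-edges, with weights $y_u$ and $y'_v$ bounded by $y_*$. In this step write

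$$\mathsf B=N^{1/\alpha}\sum_{u,v}y_uy'_v\mathcal J_{uv},\qquad Z=\sum_uy_u^\alpha,\qquad Z'=\sum_vy_v'^{\,\alpha}.$$

We claim that

$$\langle e^{-\mathsf B}\rangle=e^{-aZZ'}+o(1), \tag{28}$$

where $o(1)$ refers to $N\to\infty$ followed by $y_*\to0$ with $Z$ and $Z'$ bounded. For independent edge weights, such Poisson limits are known from Ref. [13]. Our weights are dependent, and we use a size-bias argument of Stein–Chen type. It requires allowing $U$ to contain a fixed number $j$ of additional planted paths between the two sets, each of length at most $\ln^2N$.

Let $Q_U(r)=\langle e^{-r\mathsf B}\rangle$ for $r_0\le r\le1$. Pin $e^{t_u}=y_u\sqrt{2r}\,N^{1/\mu}$ on the first set, $e^{-t_v}=y'_v\sqrt{2r}\,N^{1/\mu}$ on the second, and $t=0$ on the rest of $U$. By Eq. (22), the sum in Eq. (20) is $r\mathsf B(1+o(1))$ plus a nonnegative term that vanishes in probability. Hence

$$-rQ_U'(r)=\Big\langle\sum_\gamma\tfrac12e^{T}\,\mathbb M_U[\tau_\gamma]\Big\rangle+o(1),\qquad T=t_0-t_\ell . \tag{29}$$

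Apply Eq. (23) with $F=\sqrt{\tau_\gamma}$. By Eq. (19), $\tau_\gamma=\pi_\gamma\tau^0$ with $\tau^0=e^{-t_0-t_\ell}/\sum_ic_i^{-1}$. Here $\pi_\gamma$ is the probability that the forest of the reduced network, rooted in $U$, uses no $\mathcal J$ edge. So Eq. (29) integrates $\langle\mathbb M_{U\cup\gamma}[\sqrt{\pi_\gamma}]\rangle\in[0,1]$ against a positive weight on paths and walks.

We first compute the total weight. Let $\mathcal N(d\tau)$ be the sum over $\ell$ of $k^\ell$ times the law of $\tau$ on an isolated chain of length $\ell$, and put $X=\cosh T-1$. Equations (20) and (23) on the chain give $\int\mathcal N(d\tau)\sqrt\tau\,e^{-X\tau}=\sqrt{2\pi}\,\Pi(T)$. By Eq. (21) and Karamata's Tauberian theorem [22],

$$\sqrt{2\pi}\sum_\ell k^\ell\!\int\!\prod dt_i\prod L\;\sqrt{\tau^0}=\int\mathcal N(d\tau)\,\tau e^{-X\tau}\sim\frac{2^\alpha\sqrt\pi\,\Gamma(\beta)}{\lambda'(\beta)\Gamma(\sigma)}\,X^{-\beta}.$$

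Paths longer than $\ln^2N$ are negligible, since their weight decays as $\lambda(1/2)^\ell$. Multiply by $\frac12e^T/[k(k+1)N]$ and sum over pairs of free half-edges. The total weight is $\alpha ar^\alpha ZZ'+o(1)$, with $a$ as in Eq. (5).

We next simplify the integrand. With $R_v=\sum_{i\le v}c_i^{-1}$, the resistance bound gives $1-\pi_\gamma\le\sum\mathcal J_{uv}e^{t_u+t_v}R_v$. Here $v$ is interior to $\gamma$, and $u$ lies in $U$ or precedes $v$. Apply Eq. (22) to this sum, and to the terms of Eq. (20) that involve an interior site. This gives

$$\big|\langle\mathbb M_{U\cup\gamma}[\sqrt{\pi_\gamma}]\rangle-Q_{U\cup\gamma}(r)\big|\le C(1+\Xi)^2y_*^\alpha+o(1),$$

$$\Xi=\sum_{0<v<\ell}\big[e^{\alpha(t_v-t_0)}+e^{\alpha(t_\ell-t_v)}+(e^{t_\ell+t_v}R_v)^\alpha\big].$$

It remains to show that $\Xi$ is tight. For $0<p<\min(\alpha,\sigma)$, subadditivity bounds $\Xi^{p/\alpha}$ by a constant times the sum of the terms

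$$e^{p(t_v-t_0)},\qquad e^{p(t_\ell-t_v)},\qquad e^{p(t_\ell+t_v-t_{i-1}-t_i)}\quad(i\le v).$$

Average these under the normalized walk measure $k^\ell\prod L\,dt/\Pi(T)$. Cut the walk at the marked sites, and bound the segment without an exponential factor by $\Pi(t)\le Ce^{\sigma t}$. If that segment is empty, bound step $i$ in the same way. The other segments give geometric series with ratios $\lambda(\alpha+p)$ and $\lambda(\alpha+2p)$, both below one. So $\Xi^{p/\alpha}$ has bounded mean.

Likewise $e^T\tau^0\le Je^{t_{\ell-1}-t_\ell}$ has bounded mean. By the Cauchy–Schwarz inequality, $\Xi$ remains tight after weighting by $\sqrt{e^T\tau^0}$.

We conclude that

$$-rQ_U'(r)=\alpha ar^\alpha ZZ'\;\overline{Q_{U\cup\gamma}(r)}+o(1),$$

where the bar is a normalized average over the added path. Also $1-Q_U(r_0)\le Cr_0^\alpha$ by Eq. (22). Let $d_j(r)\le1$ be the upper limit of $|Q_U(r)-e^{-ar^\alpha ZZ'}|$ over all $U$ with $j$ added paths. Integrating and letting $r_0\to0$ gives $d_j(r)\le C\int_0^rd_{j+1}(r')\,d(r'^\alpha)$. Thus $d_0(1)\le C^j/j!$ for every $j$, which proves Eq. (28).

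*The limit of $\mathcal I$.* Let $\beta<3/4$. Fix $S$, $y$, $z$ and $\phi_x$, on which constants may now depend. Take $U=S\cup x$, and set $\mathsf b_\gamma=N^{1/\alpha}b_\gamma$ and $\mathsf B=\sum_\gamma\mathsf b_\gamma$. We need the limit of $\langle N^{1/\mu}\Delta F\rangle$. Here $F\le e^{-z\phi_x}$ is the product of $e^{-zM_S}$ and the exponential in Eq. (20), which tends to one in probability.

With probability tending to one, the $n$-neighborhood $U_n$ of $U$ consists of two disjoint trees. Let $\hat\phi$ be the field determined by $\epsilon$ and the value 1 on $U$. Applying Eq. (8) edge by edge, with $p_e\le1$, gives $\nu\ge\mathbb E\,\mathbb M_{U_n}$. By Eqs. (20) and (22), the right side has mass $1-o(1)$. So, up to $o(1)$ in total variation, $\hat\phi$ on $U_n$ is the BL field and is independent of the potential outside $U_n$.

Eliminate the sites outside $U_n$. By Eq. (22), the resulting couplings are $O(N^{-1/\alpha})$ in probability. The ratio $\phi/\hat\phi$ is harmonic for the conductances $J\hat\phi_i\hat\phi_j$, and is therefore asymptotically constant on each branch. By Eq. (19), the paths that first run from $S$ to a leaf $u$ and finally run from a leaf $v$ to $x$ have total amplitude $\phi_u\hat\phi_v\mathcal J_{uv}+o(N^{-1/\alpha})$.

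The field outside $U_n$ sums to $\sum_u\phi_uM_u$, over the leaves $u$, where the $M_u$ depend only on the outside potential. Domination along paths gives $\langle\sqrt{M_u}\rangle\le C$, so this contribution is negligible as $n\to\infty$. In that limit the leaf values tend to zero, and Eq. (28) gives

$$\langle Fe^{-r\mathsf B}\rangle\ \longrightarrow\ \mathbb E\big[F_\infty\,e^{-ar^\alpha ZZ'}\big],\qquad F_\infty=e^{-zM_S-z\phi_xm'} . \tag{30}$$

Here $Z$ is again the martingale limit, and $(m',Z')$ belong to an independent BL field. The same holds for paths with prescribed first and last steps, with $Z$ and $Z'$ restricted to the corresponding branches.

Now group the paths by their first $n$ and last $n$ steps, treating each path of length at most $2n$ as its own group. Let $\mathsf B_g$ be the sum of $\mathsf b_\gamma$ over group $g$, and let $\Delta_g$ be defined as in Eq. (11) within that group. Then

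$$N^{1/\mu}\Delta=\Big(\sum_g\sqrt{\mathsf B_g}-\sqrt{\mathsf B}\Big)+N^{1/\mu}\sum_g\Delta_g . \tag{31}$$

Within a group, add the $2n$ prescribed steps to $U$. By Eq. (19), each $\tau_\gamma$ is the amplitude of its middle part times a common factor. Given the potential outside the enlarged $U$, that factor is dominated by a product of $2n$ ratios $A$. Equation (25) then bounds the mean of the last term in Eq. (31) by $Cn^4\lambda(1/2)^{2n}$, uniformly in $N$.

The first term equals $\frac1{2\sqrt\pi}\int_0^\infty r^{-3/2}W_n(r)\,dr$, where

$$0\le W_n(r)=\sum_g(1-e^{-r\mathsf B_g})-(1-e^{-r\mathsf B})\le\min\Big\{C_n,\ \sum_{\gamma\ne\gamma_*}(r\mathsf b_\gamma)^{1/2+\chi}\Big\}$$

and $C_n$ bounds the number of groups. By Eq. (25) with $\chi>0$, we have $\langle W_n(r)\rangle\le\min(C_n,Cr^{1/2+\chi})$. We may therefore insert Eq. (30) under the integral. Short paths are absent with probability tending to one.

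As $n\to\infty$, the sum $\sum_g(1-e^{-ar^\alpha Z_gZ'_g})$ increases to $ar^\alpha ZZ'$. Indeed, the $1/\mu$ moments of the branch limits at depth $n$ sum to $C\lambda(1/2)^n$, so the largest of these limits tends to zero. Thus

$$\lim_{N\to\infty}\langle N^{1/\mu}\Delta F\rangle=\frac1{2\sqrt\pi}\int_0^\infty\frac{dr}{r^{3/2}}\,\mathbb E\big[F_\infty\big(ar^\alpha ZZ'-1+e^{-ar^\alpha ZZ'}\big)\big]=\frac{|\Gamma(-\kappa_N)|}{\sqrt\pi}\,\mathbb E\big[F_\infty(aZZ')^{1/\mu}\big].$$

We insert this in Eq. (11) by dominated convergence, using $1/\mu=1+\kappa_N$. The integral over $\phi_x$ gives $(2zm')^{-1/2}$, and Eq. (12) follows. This proves (III) and completes the proof of the theorem. ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[3] A. D. Mirlin and Y. V. Fyodorov, Nucl. Phys. B **366**, 507 (1991); Phys. Rev. Lett. **72**, 526 (1994).

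[4] K. S. Tikhonov and A. D. Mirlin, Ann. Phys. **435**, 168525 (2021).

[5] T. Rizzo and M. Tarzia, Phys. Rev. B **110**, 184210 (2024).

[6] T. Rizzo, M. Tarzia and A. Vecchiarelli, arXiv:2611.28705.

[7] T. Rizzo, M. Tarzia and A. Vecchiarelli, arXiv:2611.28709.

[8] M. R. Zirnbauer, Commun. Math. Phys. **141**, 503 (1991).

[9] I. A. Gruzberg and A. D. Mirlin, J. Phys. A **29**, 5333 (1996).

[10] M. Baroni, G. Garcia Lorenzana, T. Rizzo and M. Tarzia, arXiv:2304.10365.

[11] K. S. Tikhonov and A. D. Mirlin, Phys. Rev. B **103**, 064204 (2021).

[12] I. García-Mata, J. Martin, R. Dubertrand, O. Giraud, B. Georgeot and G. Lemarié, Phys. Rev. Research **2**, 012020 (2020); see also arXiv:2209.04337.

[13] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra, Ann. Probab. **45**, 2568 (2017); arXiv:1009.4025.

[14] M. Disertori, T. Spencer and M. R. Zirnbauer, Commun. Math. Phys. **300**, 435 (2010).

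[15] C. Sabot and P. Tarrès, J. Eur. Math. Soc. **17**, 2353 (2015).

[16] J. D. Biggins, Ann. Probab. **20**, 137 (1992).

[17] A. D. Mirlin and F. Evers, Phys. Rev. B **62**, 7920 (2000).

[18] C. Vanoni, B. L. Altshuler, V. E. Kravtsov and A. Scardicchio, Proc. Natl. Acad. Sci. USA **121**, e2401955121 (2024).

[19] B. D. McKay, Congr. Numer. **33**, 213 (1981); N. C. Wormald, in *Surveys in Combinatorics, 1999* (Cambridge University Press), p. 239.

[20] C. Sabot and X. Zeng, J. Amer. Math. Soc. **32**, 311 (2019), Lemma 5; C. Sabot, P. Tarrès and X. Zeng, Ann. Probab. **45**, 3967 (2017); G. Letac and J. Wesołowski, arXiv:1709.04843.

[21] A. Collevecchio and X. Zeng, *A note on recurrence of the vertex reinforced jump process and fractional moments localization*, Electron. J. Probab. **26** (2021).

[22] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XI.9 and XIII.5.

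[23] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chaps. 2 and 4.
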